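\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\RM}{\mathrm{MR}}
\newcommand{\Geq}{\Gamma^{\mathrm{eq}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\FD}{\textup{(FD)}}
\newcommand{\FDo}{\textup{(FD$_\omega$)}}
\newcommand{\dd}[2]{(\mathrm{d}_{#1}#2)\,}

\title{Metastable Abelian groups, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

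\begin{document}

\begin{abstract}
Hrushovski and Rideau-Kikuchi proved that an Abelian group interpretable in a metastable theory of finite rank is an extension of a group definable in $\Gamma$ by a definable direct limit of stably dominated groups. We give a short proof of the full theorem. The limit subgroup is described by an explicit formula, and its definability is obtained by maximizing the rank of a pair of homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed valued field, with valuation ring $\Oo$, maximal ideal $\mathfrak M$ and value group $\Gamma$. The multiplicative group of $K$ maps onto $\Gamma$, and the kernel $\Oo^\times$ has a generic type governed by the residue field. The additive group is instead the directed union of the balls $\alpha\Oo$, each governed by the line $\alpha\Oo/\alpha\mathfrak M$. Hrushovski and Rideau-Kikuchi \cite{HR} showed that every interpretable Abelian group is assembled in this way. Their theorem holds in metastable theories, under finiteness hypotheses recalled in \S\ref{S:prelim}.

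\begin{defn}\label{D:limit}
Let $A$ be a pro-$C$-definable group and $q$ a complete type over $C$. A uniformly pro-definable family $(S_t)_{t\models q}$ of connected stably dominated subgroups of $A$ is a \emph{limit stably dominated family} if every small subfamily has an upper bound in the family, and every connected stably dominated pro-$C$-definable subgroup lies in some $S_t$. A group which is the union of such a family is \emph{limit stably dominated}.
\end{defn}

\begin{thm}[{\cite[Theorems 1.8 and 5.16]{HR}}]\label{T:main}
Let $T$ be metastable over $\Gamma$, let $A$ be a pro-limit of interpretable Abelian groups, and let $H$ be the union of its connected stably dominated subgroups.
\begin{enumerate}
\item If $A$ has bounded weight, then $H$ is a pro-definable subgroup, it is the union of a limit stably dominated family for $A$, and $A/H$ is almost $\Gamma$-internal.
\item If \FDo{} holds and $A$ is interpretable, then $H$ is limit stably dominated and is the kernel of a definable homomorphism onto a definable group $\Lambda\subseteq\Gamma^l$. It is the union of a definable directed family of definable stably dominated groups. It is connected and has a generic type.
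\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{HR}, as corrected in \cite{HRW}; our numbering follows the corrected version. It builds stable quotients from strong germs and the group chunk theorem. It then constructs subgroups of maximal stable dimension in pro-definable quotients of $A$, and lifts them to $A$ using descent. A separate argument makes these groups uniformly definable, and a transfinite completion of filters gives the generic type.

Three observations let us omit these constructions.
\begin{itemize}
\item Over any metastability basis $M$, the group $H$ is the set of differences $y-x$, where $x$ and $y$ have the same type over $\acl(M\Gamma)$ (Proposition \ref{P:limit}).
\item Instead of maximizing the stable dimension of types, we maximize the rank of a pair of \emph{homomorphisms} on a definable subgroup $W$, one to a stable group and one to a group in $\Gamma$. Then $W$ has a greatest connected stably dominated subgroup, since a larger one would supply a further stable quotient (Proposition \ref{P:frame}). This one statement gives both definability and uniformity.
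\item The resulting family has a cofinal part parametrized by $\Gamma$. So the generic type comes from a single application of an o-minimal lemma (\S\ref{S:generic}).
\end{itemize}
The proof uses no result of \cite{HR}. Its inputs are classical stability theory, the basic properties of stably dominated types from \cite{HHM}, and three theorems on o-minimal structures. The $\aleph_1$-saturation required in \FDo{} is never used.

Several ideas are nevertheless taken from \cite{HR}. Lemma \ref{L:coset} is a form of their Lemma 5.1, an indecomposability argument in the style of Zilber. The compactness and conjugacy arguments of Proposition \ref{P:limit} come from their Propositions 5.3 and 5.9, and one inclusion in our formula for $H$ appears in their proof of Theorem 5.16. The lexicographic pair of ranks is adapted from their Proposition 5.12, and the last step of Proposition \ref{P:family} is a variant of their Corollary 5.13. Other debts are noted where they occur.

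\begin{example}
For the multiplicative group of $K$, one such pair of homomorphisms consists of the trivial map and the valuation on $W=K^\times$. For the additive group, one takes the map $\alpha\Oo\to\alpha\Oo/\alpha\mathfrak M$ and the trivial map on $W=\alpha\Oo$. In both cases the kernel of the second map is stably dominated.
\end{example}

\section{Preliminaries}\label{S:prelim}

We work in a monster model of a theory $T$ which eliminates imaginaries, so interpretable sets are definable. Definable means definable with parameters, and parameter sets are small. For a global definable type $p$, we write $\dd{p}{x}\phi$ for its $\phi$-definition, $p|C$ for its restriction to $C$, and $f_\star p$ for its image under $f$.

\subsection{Stable domination}

Let $\St_C$ be the structure formed by the stable, stably embedded $C$-definable sets, and put $\St_C(a)=\St_C\cap\dcl(Ca)$. The type $\tp(a/C)$ is \emph{stably dominated} if $\tp(b/C\,\St_C(a))\vdash\tp(b/Ca)$ whenever $\St_C(a)$ and $\St_C(b)$ are independent over $C$. We call a global type $p$ \emph{stably dominated over $C$} if $C=\acl(C)$, $p$ is $C$-definable, and $p|C$ is stably dominated.

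\begin{fact}[{\cite[3.13, 3.31, 3.32, 4.1 and 6.11]{HHM}}]\label{F:std}
If $\tp(a/C)$ is stably dominated, then so is $\tp(a/\acl(C))$. Suppose also that $C=\acl(C)$.
\begin{enumerate}
\item The type $\tp(a/C)$ has a unique $C$-definable global extension $p$, which is stably dominated over every algebraically closed set containing $C$.
\item For $B\supseteq C$, we have $a\models p|B$ if and only if $a\models p|\acl(B)$, if and only if $\St_C(a)$ and $\St_C(B)$ are independent over $C$.
\item The types stably dominated over $C$ are closed under $\otimes$ and under images by pro-$C$-definable maps.
\end{enumerate}
\end{fact}

By (2), any two stably dominated types commute. We refer to this as \emph{symmetry}.

Fix a $\emptyset$-definable stably embedded set $\Gamma$ such that no infinite definable subset of $\Geq$ is stable. Then $\St_C(\gamma)\subseteq\acl(C)$ for every tuple $\gamma$ from $\Geq$. So naming $\gamma$ does not change the Morley rank over $C$ of an element of $\St_C$. Also, by (2) and (3), every definable map to $\Geq$ is constant on every stably dominated type.

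A set $M$ is a \emph{metastability basis} if $\tp(a/M\cup(\Geq\cap\dcl(Ma)))$ is stably dominated for every tuple $a$. The theory is \emph{metastable} if every set lies in a metastability basis and types over algebraically closed sets have invariant global extensions. We assume this from now on.

A definable set is \emph{$\Gamma$-internal} if it is contained in $\dcl(C\Gamma)$ for some $C$. A quotient $A/H$ of pro-definable groups is \emph{almost $\Gamma$-internal} if there is a pro-definable map from $A$ into $\Geq$ each of whose fibers meets boundedly many cosets of $H$.

\subsection{Ranks and weights}

The hypothesis \FD{} consists of the following conditions.
\begin{itemize}
\item $\Gamma$ is o-minimal (with a dense order, as usual).
\item In a definable family of sets, the stable members have uniformly finite Morley rank, and the members of a given finite Morley rank form a definable subfamily.
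\item For each definable set $X$, there is a finite bound on the Morley ranks of its stable definable images, and on the dimensions of its $\Gamma$-internal definable images.
\end{itemize}
The hypothesis \FDo{} adds that every countable set lies in an $\aleph_1$-saturated model $M$ which is a metastability basis, and such that isolated types are dense over $M\cup D$ whenever $G\subseteq\Gamma$ and $D\subseteq\St_{M\cup G}$ are $\acl$-finitely generated over $M$.

We need only the following consequence. Call a model $M$ \emph{good} if it is a metastability basis and isolated types are dense over $Mc$, for every finite tuple $c$ from $\St_M$ or from $\Gamma$. Under \FDo{}, every finite set lies in a good model.

A pro-definable set $X$ has \emph{bounded weight} if, for some $m$, the following holds whenever $X$ is defined over $C$ and $p$ is a type on $X$ stably dominated over $C$:
\begin{equation}\label{E:weight}
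\text{if $b\in X$ and $(a_1,\dots,a_m)\models p^{\otimes m}|C$, then $a_i\models p|Cb$ for some $i$.}
\end{equation}

\begin{lem}\label{L:weight}
\FD{} Let $X$ be $C$-definable. For $b\in X$, there is a $C$-definable map $f$ from $X$ to a stable set with $\St_C(b)\subseteq\acl(Cf(b))$. Moreover, \eqref{E:weight} holds for some $m$ depending only on $X$, whether or not $p$ concentrates on $X$.
\end{lem}

\begin{proof}
Let $m$ exceed the Morley ranks of all stable images of $X$. Every finite tuple from $\St_C(b)$ has the form $f(b)$, so has Lascar rank less than $m$ over $C$. One of maximal rank satisfies $\St_C(b)\subseteq\acl(Cf(b))$. The sets $\St_C(a_i)$ are independent over $C$, so fewer than $m$ of them fork with $f(b)$. Apply Fact \ref{F:std}(2).
\end{proof}

\subsection{Two o-minimal lemmas}

In this subsection $\Gamma$ is o-minimal. Besides dimension theory, we use three theorems on o-minimal structures.
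\begin{itemize}
\item Every interpretable group is definably isomorphic to a definable group \cite[Theorem 1]{EPR}. (This is immediate when the structure expands an ordered group.)
\item In a definable Abelian group, multiplication by $j\geq1$ has finite kernel \cite[Proposition 6.1]{Str}. Its image therefore has finite index.
\item A type $\tp(a/\Gamma_0)$ over a model is definable unless $f(a)$ realizes a non-definable cut of $\Gamma_0$ for some $\Gamma_0$-definable function $f$ \cite{MS}.
\end{itemize}

The first lemma is the Abelian case of \cite[Lemma 2.26]{HR}. The idea of minimizing a multiplicity comes from \cite[Lemma 2.25]{HR}.

\begin{lem}\label{L:internal}
A definable Abelian group $G\subseteq\acl(C\Gamma)$ is definably isomorphic to a definable group contained in some $\Gamma^l$.
\end{lem}

\begin{proof}
Assume $G$ is defined over $C$. Let $[g]_C$ be the smallest $C\Gamma$-definable set containing $g$. By compactness these finite sets have a maximal size $m$. Enlarge $C$ so that $m$ is as small as possible.

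Let $X\subseteq G$ be finite. Choose $g$ such that $O=[g]_{CX}$ has $m$ elements, so that $O=[g]_C$. For $h\in X$, the set $O+h=[g+h]_{CX}$ also has $m$ elements, so it equals $[g+h]_C$. Both $O$ and $O+h$ are thus $C\Gamma$-definable, and hence so is the coset $h+\Stab(O)$. Therefore $[h]_C-h\subseteq\Stab(O)$, a group of order at most $m$.

As $X$ was arbitrary, the sets $[h]_C-h$, for $h\in G$, generate a finite group $N$. After adding $N$ to $C$, we have $G/N\subseteq\dcl(C\Gamma)$. By stable embeddedness and \cite{EPR}, $G/N$ is isomorphic to a group definable in $\Gamma$. Put $j=|N|$. Then $j(G/N)$ has finite index in $G/N$, so $jG$ has finite index in $G$. But $jG$ is a definable image of $G/N$. Hence $G$ is $\Gamma$-internal, and \cite{EPR} applies to it.
\end{proof}

The second lemma is known; see \cite[Lemma 4.2.18]{HL} and \cite{AG}. We include a proof, whose equivalence relation is borrowed from \cite[Lemma 2.43]{HR}.

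\begin{lem}\label{L:filter}
Let $M$ be a model and $\cB$ a definable, downward directed family of nonempty subsets of $\Gamma(M)^l$. Then $\cB$ extends to a definable type over $M$.
\end{lem}

\begin{proof}
By stable embeddedness we may work in the o-minimal structure $\Gamma_0$ induced on $\Gamma(M)$. Let $Y$ be a definable set of least dimension meeting every $U\in\cB$. In an elementary extension, take $a$ lying in $Y$ and in every $U$. We show that $\tp(a/\Gamma_0)$ is definable.

If not, some $f(a)$ realizes a non-definable cut. After removing finitely many fibers of $f$ from $Y$, we may assume that all fibers of $f|_Y$ have dimension less than $\dim Y$. By minimality, no point of $\Gamma_0$ lies in all the sets $f(U\cap Y)$. Write $u\sim v$ if the closed interval between $u$ and $v$ misses one of these sets. This is a definable equivalence relation on $\Gamma_0$ with convex classes.

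Suppose each $f(U\cap Y)$ has at most $j$ convex components. Given $j+2$ inequivalent points, some $f(U\cap Y)$ would omit them all and meet the $j+1$ intervals between them, which is impossible. So there are finitely many classes. Since the cut is not definable, $u<f(a)<v$ for some $u\sim v$. This contradicts the fact that $f(a)$ lies in every $f(U\cap Y)$.
\end{proof}

\section{Stably dominated groups}

From now on $A=\varprojlim A_i$ is a pro-limit of definable Abelian groups. A \emph{generic} type of a pro-definable subgroup is a definable type on it with boundedly many translates under that subgroup. The subgroup is \emph{stably dominated} if it has a stably dominated generic, and \emph{connected} if it has no proper pro-definable subgroup of bounded index.

Let $p$ be a definable type on $A$ and $\phi(x,y)$ a formula with $x$ in $A_i$. The elements $g\in A$ whose image $g_i\in A_i$ satisfies
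\[(\forall u\in A_i)(\forall y)\ \dd{p}{x}\big(\phi(x+u,y)\leftrightarrow\phi(x+g_i+u,y)\big)\]
form a relatively definable subgroup $\Stab_\phi(p)$. The intersection of these subgroups is the stabilizer $\Stab(p)$.

Let $\cS(A)$ be the collection of pro-definable subgroups $S\leq A$ that carry an $S$-invariant stably dominated type $p_S$. We will use the following remarks freely.
\begin{itemize}
\item We have $S=\Stab(p_S)$, so $S$ is an intersection of relatively definable subgroups.
\item The type $p_S$ is unique. Indeed, by symmetry, the sum of independent realizations of two such types realizes both.
\item $\cS(A)$ is closed under finite sums, and $\cS$ is preserved by images under definable homomorphisms (Fact \ref{F:std}(3)).
\item If $p_S$ concentrates on a coset of a pro-definable group $N$, then $S\leq N$. Indeed, $x$ and $x+s$ both lie in that coset when $s\in S$ and $x$ is generic over $s$.
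\end{itemize}
By the last remark, definable homomorphisms to groups in $\Gamma$ vanish on $S$. It also shows that $S$ is connected, because a type over a model determines a coset of any subgroup of bounded index defined over that model. Conversely, the stabilizer of a generic has bounded index. So $\cS(A)$ consists exactly of the connected stably dominated subgroups.

\subsection{Stable quotients}

The next lemma is the Abelian case of \cite[Proposition 4.6 and Lemma 4.9]{HR}. We replace the group chunk by the usual internality argument with a Morley sequence.

\begin{lem}\label{L:quotient}
\FD{} Let $A$ be definable, $S\in\cS(A)$ and $p=p_S$. There are a definable subgroup $V\geq S$ and a definable homomorphism $\pi:V\to\fg$, with $\fg$ stable and $\pi(S)=\fg$, such that for all sufficiently large $C$,
\begin{equation}\label{E:generic}
\text{if $a\in S$ and $\pi(a)\models\pi_\star p|C$, then $a\models p|C$.}
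\end{equation}
If $S\neq0$, then $\fg$ is infinite.
\end{lem}

\begin{proof}
Let $A$ be defined, and $p$ stably dominated, over $C_0$. By Lemma \ref{L:weight} and Fact \ref{F:std}(2), there is a $C_0$-definable map $f$ from $A$ to a stable set $D$ with the following property. For $B\supseteq C_0$, a realization $c$ of $p|C_0$ realizes $p|B$ as soon as $f(c)\models f_\star p|B$.

Define an equivalence relation on $A$ by
\[u\sim v\iff\dd{p}{x}f(x+u)=f(x+v).\]
Take $m$ from Lemma \ref{L:weight} for $X=A^2$, and $(x_1,\dots,x_m)\models p^{\otimes m}|C_0$. For any $u,v$, some $x_i$ realizes $p|C_0uv$. So the tuple $(f(x_i+u))_{i\leq m}$ determines the class of $u$. Thus $A/{\sim}$ is a definable image of a subset of $D^m$, and is stable.

The translations preserving $\sim$ form a definable subgroup $V\geq S$, on which $\sim$ is a congruence. Let $\pi$ be the quotient map. The group $\fg=\pi(S)$ is type-definable in a group of finite Morley rank, hence definable. Replace $V$ by $\pi^{-1}(\fg)$.

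Now let $C\supseteq C_0$ and let $a$ be as in \eqref{E:generic}. Choose $a'\models p|C$ with $\pi(a')=\pi(a)$, and then $b\models p|Caa'$. By symmetry $a'\models p|Cb$, so $b+a'\models p|Cb$. Since $a\sim a'$, we get
\[f(b+a)=f(b+a')\models f_\star p|Cb.\]
Also $b+a\models p|C_0$. Hence $b+a\models p|Cb$, and so $a\models p|Cb$.

Finally, a finite $\fg$ is trivial, as $S$ is connected. In that case \eqref{E:generic} gives $0\models p|C$ for all large $C$, so $S=0$.
\end{proof}

\subsection{Connected components}

Our use of isolated types here follows \cite[Corollary 4.11]{HR}.

\begin{lem}\label{L:isolated}
\FDo{} Let $A$ be definable. If $S\in\cS(A)$ has bounded index in a definable subgroup $K$, then $S$ is definable, and so has finite index in $K$.
\end{lem}

\begin{proof}
Let $p$ and $\pi:V\to\fg$ be as in Lemma \ref{L:quotient}. We may assume $K\leq V$. Take a good model $M$ over which $K$ and $\pi$ are defined. As the smallest pro-definable subgroup of bounded index in $K$, the group $S$ is $M$-invariant. So elements of $K$ with the same type over $M$ are congruent modulo $S$.

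Choose $C\supseteq M$ large enough for \eqref{E:generic}, and containing representatives for $K/S$. Let $d\models\pi_\star p|C$. Choose $a\in K$ with $\pi(a)=d$ and $\tp(a/Md)$ isolated. Let $X$ be the definable set of realizations of this type, and put $N=S\cap\ker\pi$. Then $X\subseteq a+N$.

Conversely, let $a'\in a+N$, and pick $c\in C\cap(a+S)$. Both $a-c$ and $a'-c$ lie in $S$ and map to $d-\pi(c)$, which realizes $\pi_\star p|C$. By \eqref{E:generic}, $a$ and $a'$ have the same type over $C$. As $\pi(a)=\pi(a')=d$, this gives $a'\in X$.

So $N$ is definable. By compactness there is a definable group $K'$ with $S\leq K'\leq K$ and $K'\cap\ker\pi=N$. Since $\pi(S)=\fg$, we have $K'=S$.
\end{proof}

\section{Abelian groups}

Write $H(A)=\bigcup\cS(A)$. This is a subgroup, since $\cS(A)$ is closed under finite sums. It is connected, since a pro-definable subgroup of bounded index contains every member of $\cS(A)$.

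\subsection{Limit stably dominated groups}

In this subsection $A$ has bounded weight.

\begin{lem}\label{L:coset}
Let $A$ be defined over $C$, and let $p$ be a type on $A$ stably dominated over $C$. Then the realizations of $p|C$ lie in a single coset of a pro-$C$-definable group $S\in\cS(A)$.
\end{lem}

\begin{proof}
Let $q_j$ be the image of $p^{\otimes j}$ under summation. Take $m\geq2$ as in \eqref{E:weight}, let $(a_1,\dots,a_m)\models p^{\otimes m}|C$, and put $b=\sum a_i$. Some $a=a_i$ realizes $p|Cb$. By symmetry, $b\models q_m|\acl(Ca)$ and $b-a\models q_{m-1}|\acl(Ca)$. Uniqueness in Fact \ref{F:std}(1) now gives $q_m=a+q_{m-1}$.

By $C$-invariance, this equality holds for every $a\models p|C$. So these elements lie in one coset of $S=\Stab(q_{m-1})$. Then $q_{m-1}$ also concentrates on a coset of $S$, and a translate of it witnesses $S\in\cS(A)$.
\end{proof}

Fix a metastability basis $M$ over which $A$ is defined. Let $F$ be the tuple of all $M$-definable maps from $A$ to $\Geq$. For $x\in A$, put $C_x=\acl(MF(x))$. Then $\tp(x/C_x)$ is stably dominated, and we let $S_x$ be the pro-$C_x$-definable group given by Lemma \ref{L:coset}. Define
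\[x\mathrel{E}y\iff F(x)=F(y)\text{ and }\tp(x/C_x)=\tp(y/C_x).\]
The relation $E$ is type-definable over $M$. Indeed, the second condition says, for each $j$ and each formula $\varepsilon$ over $M$, that $\varepsilon(x,y,F(x))$ holds if $\varepsilon(\cdot,\cdot,F(x))$ is an equivalence relation with at most $j$ classes. It has two properties.
\begin{enumerate}
\item[(a)] If $x\mathrel{E}y$, then $y-x\in S_x$.
\item[(b)] If $p$ is stably dominated over $C\supseteq M$, then all realizations of $p|C$ are $E$-equivalent.
\end{enumerate}
The first is the choice of $S_x$. For the second, $F$ is constant on $p|C$ with value in $C$, so $C_x\subseteq C$ for $x\models p|C$.

\begin{prop}\label{P:limit}
With this notation:
\begin{enumerate}
\item $H(A)=\{y-x: x\mathrel{E}y\}$.
\item Every small subfamily of $\cS(A)$ is bounded above by some $S_x$.
\item If $A$ is defined over $C$, there is $S_*\in\cS(A)$ such that every member of $\cS(A)$ lies in a $C$-conjugate of $S_*$.
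\end{enumerate}
\end{prop}

\begin{proof}
(1) One inclusion is (a). For the other, let $h\in S\in\cS(A)$, and let $p_S$ be stably dominated over $C\supseteq Mh$. If $x\models p_S|C$, then $x+h\models p_S|C$, so $x\mathrel{E}(x+h)$ by (b).

(2) Let $(S_i)_i$ be the family, with all $p_i=p_{S_i}$ stably dominated over $C\supseteq M$. Consider the partial type in $x$ consisting of the formulas $\dd{p_i}{y}\varepsilon(x,x+y)$, for all $i$ and all formulas $\varepsilon$ in $E$.

It is finitely satisfiable. Let $S$ be a finite sum of the $S_i$, let $x\models p_S|C$, and let $y\models p_i|Cx$ for one of the summands. By symmetry $x\models p_S|Cy$. So $x+y\models p_S|C$, and (b) applies.

If $x$ realizes the whole partial type, then each $p_i$ concentrates on $S_x$ by (a). Hence $S_i\leq S_x$.

(3) A member of $\cS(A)$ is determined by the defining scheme of its generic. The number of parameters in this scheme is bounded independently of the member. So $\cS(A)$ has a small set of representatives up to $C$-conjugacy, and we apply (2) to it.
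\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
By Proposition \ref{P:limit}(1), $H$ is pro-definable. Let $S_*$ be as in (3), defined over a small tuple $t_*$, and let $q=\tp(t_*/C)$. The conjugates $(S_t)_{t\models q}$ are cofinal in $\cS(A)$. By (2) they form a limit stably dominated family, with union $H$. Each fiber of $F$ contains boundedly many $E$-classes, so it meets boundedly many cosets of $H$.
\end{proof}

\begin{cor}\label{C:quotient}
\FD{} Let $A$ be definable and let $N\geq H(A)$ be a definable subgroup. Then $A/N$ is definably isomorphic to a definable group contained in some $\Gamma^l$.
\end{cor}

\begin{proof}
By Lemma \ref{L:weight}, $A$ has bounded weight. Choose $M$ so that $N$ is defined over it. By (a), the coset $x+N$ is determined by $\tp(x/C_x)$, so it belongs to $C_x\subseteq\acl(M\Gamma)$. Apply Lemma \ref{L:internal}.
\end{proof}

\subsection{Definability}

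For the rest of the paper, $A$ is definable and \FDo{} holds. The previous subsection then applies to $A$ and to all its definable subgroups.

\begin{defn}
Let $S\in\cS(A)$. An \emph{$S$-frame} is a triple $(W,\theta,\xi)$, where:
\begin{itemize}
\item $W$ is a definable subgroup of $A$ containing $S$;
\item $\theta$ is a definable homomorphism from $W$ onto a stable group, vanishing on $S$;
\item $\xi$ is a definable homomorphism from $W$ onto a group contained in some $\Gamma^l$.
\end{itemize}
Its \emph{rank} is the pair $(\RM\,\theta(W),\dim\xi(W))$. Let $\rho(S)$ be the lexicographically greatest rank of an $S$-frame.
\end{defn}

The maximum exists by \FD{}. If $S\leq S'$, every $S'$-frame is an $S$-frame, so $\rho(S')\leq\rho(S)$.

\begin{prop}\label{P:frame}
Let $(W,\theta,\xi)$ be an $S$-frame of rank $\rho(S)=(n,k)$.
\begin{enumerate}
\item $\cS(W)$ has a greatest element $R$. A definable group $V$ with $S\leq V\leq W$ contains $R$ if and only if $\RM\,\theta(V)=n$.
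\item $R$ is a definable subgroup of finite index in $\ker\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $S\leq V\leq W$ and $\RM\,\theta(V)=n$; for instance $V=W$. Take a good model $M$ over which $V$ and $\theta$ are defined, and $x\in V$ with $\RM(\theta(x)/M)=n$. Form $C_x$ and $S_x$ for the group $V$. The type of $\theta(x)$ over $C_x$ still has rank $n$, and its realizations lie in one coset of $\theta(S_x)$. Thus $R=S+S_x$ belongs to $\cS(V)$ and satisfies $\RM\,\theta(R)=n$.

We claim that $R$ is the greatest element of $\cS(W)$. Otherwise, taking a sum, we find $R'\in\cS(W)$ properly containing $R$. Choose a definable subgroup $N\geq R$ of $W$ which does not contain $R'$, and apply Lemma \ref{L:quotient} to the image of $R'$ in $W/N$. Pulling back, we obtain a definable group $W'$ with $R'\leq W'\leq W$, and a definable homomorphism $\theta'$ from $W'$ onto an infinite stable group, vanishing on $R$.

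The image of $W'$ under $(\theta,\theta')$ contains infinitely many cosets of $\theta(R)\times0$, so its Morley rank exceeds $n$. Then $(W',(\theta,\theta'),0)$ is an $S$-frame of rank greater than $\rho(S)$, a contradiction.

In particular $R$ does not depend on $V$, so it lies in every such $V$. The converse holds because $\RM\,\theta(R)=n$.

(2) We have $H(W)=R\leq\ker\xi$. Let $N$ be a definable group with $R\leq N\leq\ker\xi$. By Corollary \ref{C:quotient}, we may view $(W,\theta,W\to W/N)$ as an $S$-frame. Its rank is $(n,k+\dim(\ker\xi/N))$, so $\ker\xi/N$ is finite. Since $R$ is an intersection of such groups $N$, it has bounded index in $\ker\xi$. Apply Lemma \ref{L:isolated}.
\end{proof}

\begin{prop}\label{P:family}
There is a definable family $(B_t)_{t\in Q}$ of subgroups of $A$ such that:
\begin{enumerate}
\item each $B_t$ has a subgroup $R_t\in\cS(A)$ of finite index, and so is stably dominated;
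\item each $B_t$ is contained in a member of the family which belongs to $\cS(A)$;
\item each element of $\cS(A)$ is contained in some $B_t$.
\end{enumerate}
In particular the family is directed, and $H(A)=\bigcup_tB_t$ is definable.
\end{prop}

\begin{proof}
Choose $S_0\in\cS(A)$ with $\rho(S_0)=(n,k)$ minimal. Let $A$ and $p_{S_0}$ be defined over $C$, and take $S_*$ from Proposition \ref{P:limit}(3). We may assume $S_*\geq S_0$, so that $\rho(S_*)=(n,k)$. Let $(W,\theta,\xi)$ be an $S_*$-frame of this rank, and let $R\geq S_*$ be given by Proposition \ref{P:frame}. Replacing $\xi$ by $W\to W/R$, we may assume $\ker\xi=R$.

Now vary the parameters in the formulas defining this frame. Let $Q$ be the set of those parameters $t$ which give an $S_0$-frame $(W_t,\theta_t,\xi_t)$ of rank $(n,k)$. The set $Q$ is $C$-definable: Morley rank and o-minimal dimension are definable in families, and $S_0\leq\ker\theta_t$ means that $p_{S_0}$ concentrates on $\ker\theta_t$.

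Put $K_t=\ker\xi_t$. Since $\rho(S_0)=(n,k)$, Proposition \ref{P:frame} applies to every one of these frames, and gives $R_t\in\cS(A)$ of finite index in $K_t$. The family includes all $C$-conjugates of $(W,\theta,\xi)$. Hence
\begin{equation}\label{E:cofinal}
\text{every element of $\cS(A)$ lies in some $K_s$ with $K_s=R_s$.}
\end{equation}
By Proposition \ref{P:frame}(1), the condition $R_t\leq K_s$ is equivalent to $\RM\,\theta_t(W_t\cap K_s)=n$, so it is definable in $(t,s)$. The groups
\[B_t=\bigcap\{K_s: s\in Q,\ R_t\leq K_s\}\]
therefore form a definable family. We have $R_t\leq B_t\leq K_t$, which proves (1). In particular $B_s=R_s$ whenever $K_s=R_s$, so \eqref{E:cofinal} proves (3). Applying \eqref{E:cofinal} to $R_t$ gives (2).
\end{proof}

\subsection{The generic type}\label{S:generic}

\begin{prop}\label{P:generic}
The group $H=H(A)$ carries an $H$-invariant definable type.
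\end{prop}

\begin{proof}
Let $M$ be a good model over which $A$ and the family $(B_t)_{t\in Q}$ are defined. We first find $s\in Q$ such that $H(M)\leq B_s$ and $\tp(s/M)$ is definable.

By Propositions \ref{P:family}(2) and \ref{P:limit}(2), some $S_x$ contains $B_t$ for all $t\in Q(M)$. The set $\{s\in Q:S_x\leq B_s\}$ is nonempty, and it is definable because $p_{S_x}$ is. Being $C_x$-invariant, it is defined over $\acl(M\gamma)$ for some $\gamma\in\Gamma^l$. Write the union of its $M\gamma$-conjugates as $Z_\gamma$, where $(Z_u)_{u\in\Gamma^l}$ is an $M$-definable family of subsets of $Q$. For $t\in Q(M)$, put
\[P_t=\{u\in\Gamma^l: Z_u\neq\emptyset\text{ and }B_t\leq B_s\text{ for all }s\in Z_u\}.\]
Each $P_t$ contains $\gamma$, so it has a point in $M$. The family $(P_t)$ is downward directed. By Lemma \ref{L:filter}, some $u$ lying in all the $P_t$ has definable type over $M$.

Choose $s\in Z_u$ with $\tp(s/Mu)$ isolated, say by $\chi(z,u)$. Then $H(M)\leq B_s$. For $m\in M$, a formula $\phi(s,m)$ is equivalent to $\forall z\,(\chi(z,u)\to\phi(z,m))$. So $\tp(s/M)$ is definable.

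The group $R_s$ is the connected component of $B_s$, so its unique generic $p$ is $Ms$-definable. Let $y\models p|Ms$. Then $\tp(y/M)$ is definable, and we let $r$ be its global $M$-definable extension. It concentrates on $H$.

If $h\in H(M)\cap R_s$, then $y+h\models p|Ms$, so $r+h=r$. These elements $h$ form a subgroup of finite index in $H(M)$. Hence each of the $M$-definable groups $H\cap\Stab_\phi(r)$ has finite index in $H$. As $H$ is connected, $r$ is $H$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
By Lemma \ref{L:weight}, part (1) applies, so $H$ is limit stably dominated. We have already seen that it is connected. Proposition \ref{P:family} shows that it is definable and supplies the directed family. Corollary \ref{C:quotient}, with $N=H$, gives the homomorphism onto $\Lambda$. The type of Proposition \ref{P:generic} is a generic of $H$.
\end{proof}

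\begin{thebibliography}{HHM}

\bibitem[AG]{AG}
P.~And\'ujar Guerrero, \emph{Types, transversals and definable compactness in o-minimal structures}, arXiv:2111.03802.

\bibitem[EPR]{EPR}
P.~Eleftheriou, Y.~Peterzil and J.~Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. \textbf{14} (2014), 1450002.

\bibitem[HHM]{HHM}
D.~Haskell, E.~Hrushovski and D.~Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem[HL]{HL}
E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Annals of Mathematics Studies 192, Princeton University Press, 2016.

\bibitem[HR]{HR}
E.~Hrushovski and S.~Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~47. Corrected version: arXiv:1709.08801.

\bibitem[HRW]{HRW}
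E.~Hrushovski, S.~Rideau-Kikuchi and P.~Wang, corrigendum to \cite{HR}, incorporated in arXiv:1709.08801.

\bibitem[MS]{MS}
D.~Marker and C.~Steinhorn, \emph{Definable types in o-minimal theories}, J. Symbolic Logic \textbf{59} (1994), 185--198.

\bibitem[Str]{Str}
A.~Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra \textbf{96} (1994), 173--201.

\end{thebibliography}

\end{document}
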